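# A one-page proof of the characterization of possibility domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirousis, Kolaitis and Livieratos proved that a set of feasible voting patterns admits non-dictatorial supportive aggregation if and only if it has a non-dictatorial binary aggregator, a majority aggregator or a minority aggregator. We give a short proof from the definitions. It counts the voters who can prevail alone, and it uses one construction: hold a second round in which the last voter adopts the outcome of the first. It needs neither Post's classification of Boolean clones nor a reduction to two-element sets of positions. The same method shows that the minority alternative can be deleted as soon as some issue has three positions.

## 1. The theorem

Let $J$ be a set of *issues*, and let $X\subseteq\prod_{j\in J}A_j$ be a set of feasible *ballots*, with $|X|\ge2$. Write $X_j=\{x_j:x\in X\}$ for the set of feasible *positions* on issue $j$. None of these sets needs to be finite.

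An *aggregator* of finite arity $n\geq 2$ is a map $f:X^n\to X$ that acts issue by issue,
$$f(x^1,\dots,x^n)_j=f_j(x^1_j,\dots,x^n_j),$$
and whose components $f_j:X_j^n\to X_j$ are *supportive*:
$$f_j(u_1,\dots,u_n)\in\{u_1,\dots,u_n\}.$$
In [KKL] the components are defined on all of $A_j^n$. This makes no difference, since one can restrict them to $X_j^n$, or extend them by the first projection.

Voter $d$ is a *dictator* for $f$ if $f(x^1,\dots,x^n)=x^d$ identically. Since $|X|\ge2$, there is at most one dictator. The set $X$ is a *possibility domain* if it has a non-dictatorial aggregator of some arity.

A ternary aggregator $f$ is a *majority* aggregator if
$$f(x,x,y)=f(x,y,x)=f(y,x,x)=x\qquad\text{for all }x,y\in X.$$
It is a *minority* aggregator if these three expressions always equal $y$.

An identity of this kind holds for $f$ on $X$ if and only if it holds for every $f_j$ on $X_j$, because every position in $X_j$ extends to a ballot. So these definitions agree with the issue-by-issue definitions of [KKL].

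**Theorem 1** ([KKL, Theorem 1]). *The set $X$ is a possibility domain if and only if it has a non-dictatorial binary aggregator, a majority aggregator or a minority aggregator.*

## 2. Previous work and what is new

Call $X$ *Boolean* if $|X_j|\le 2$ for all $j$. Dokow and Holzman characterized Boolean possibility domains [DH1]. For general $X$ they gave a necessary condition and a sufficient condition [DH2]. Both papers use the combinatorial notion of total blockedness.

Szegedy and Xu [SX], building on [DH2], showed that a possibility domain always has a non-dictatorial aggregator for at most three voters. Theorem 1 adds the form of that aggregator. More recently, Filmus [F] proved a reduction to two voters for a different problem, in which aggregators need not even be unanimous.

The simplest proof of Theorem 1 that I know is the one in [KKL]. Assuming that none of the three alternatives holds, it has three stages.

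1. An induction on arity shows that each aggregator acts in the same way on all two-element sets of positions.
2. Post's classification of Boolean clones [Po] shows that this common action is a projection.
3. An induction on the number of positions, inspired by [DH2, Proposition 5], extends the projection to all inputs. It builds auxiliary aggregators that track the pattern of repeated positions.

**What is new.** We take a non-dictatorial aggregator of least arity and analyse it on whole ballots. This removes stage 1, the appeal to Post, and the induction and pattern tracking of stage 3. The resulting proof, in Section 3, uses no outside result and also covers infinitely many issues and positions. Section 4 uses the same lemma to reduce the three alternatives to two.

**Credit for the ingredients.** Identifying variables in an operation of least arity is the classical method behind Świerczkowski's lemma [Św] and Rosenberg's five types of minimal clones [R]. Shelah [Sh] used such clone methods in social choice, and [SX] also argues by identifying variables. The formula that produces a majority operation in the last case below is Pixley's [Pi]. The double substitution in Lemma 2 appears, for one ternary function, as an illustrative "Fact" inside the proof of [KKL, Lemma 2]. The contribution here is that this substitution, combined with least arity, proves the whole theorem.

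## 3. The proof

Permuting or identifying the variables of an aggregator gives an aggregator, and so does composing aggregators. In particular, if $f$ is an aggregator, then so is the two-round rule
$$f^*(x^1,\dots,x^n)=f\bigl(x^1,\dots,x^{n-1},\,f(x^1,\dots,x^n)\bigr).$$

Fixing the ballots of some voters preserves feasibility, but it may destroy supportiveness. In the following lemma, the second round prevents this.

**Lemma 2.** *Let $f$ be a non-dictatorial aggregator of arity $n\ge3$ that returns its first argument whenever two of its arguments are equal. Then $X$ has a non-dictatorial binary aggregator.*

*Proof.* Choose ballots $a^1,\dots,a^n$ and an issue $k$ with $f(a^1,\dots,a^n)_k\ne a^1_k$. By supportiveness, after renumbering voters $2,\dots,n$ we may assume that
$$f(a^1,\dots,a^n)_k=a^n_k\neq a^1_k. \tag{1}$$

Like $f$, each component $f_j$ returns its first argument whenever two arguments are equal. Hence
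$$f^*_j(u_1,\dots,u_n)=\begin{cases}u_n&\text{if } f_j(u_1,\dots,u_n)=u_n,\\ u_1&\text{otherwise.}\end{cases} \tag{2}$$
Indeed, in the first case the second round repeats the first. In the other case the first outcome is among $u_1,\dots,u_{n-1}$, so the second round has two equal arguments.

By (2), the issue-by-issue map $g:X^2\to X$ given by
$$g(x,y)=f^*(x,a^2,\dots,a^{n-1},y)$$
is supportive, so it is an aggregator. Its first voter is not a dictator, since $g(a^1,a^n)_k=a^n_k\ne a^1_k$ by (1) and (2). Its second voter is not a dictator, since $g(x,a^2)=x$ for every $x$: both rounds have two equal arguments. ∎

*Proof of Theorem 1.* Majority and minority aggregators are non-dictatorial, which gives one direction.

Conversely, let $f$ be a non-dictatorial aggregator of least arity $n$. If $n=2$ we are done, so assume $n\ge3$. Call voter $i$ *strong* if
$$f(y,\dots,y,x,y,\dots,y)=x\qquad\text{for all }x,y\in X,$$
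where $x$ is in place $i$.

Merge two voters $p\neq q$ by making them cast the same ballot. By minimality, the resulting $(n-1)$-ary aggregator has a dictator, which is either the merged pair or another voter. Moreover,

> $(\dagger)$ a voter $i\notin\{p,q\}$ is this dictator if and only if $i$ is strong.

To see this, let $i$ cast $x$ and let everyone else cast $y\ne x$. The outcome is $x$ if $i$ is the dictator, and $y$ otherwise.

Now count the strong voters.

**No voter is strong.** By $(\dagger)$, every merged pair dictates. If $n\ge4$, then $f(x,x,y,\dots,y)$ equals $x$ by merging $1,2$, and equals $y$ by merging $3,4$. This is impossible for $x\neq y$. So $n=3$, and $f$ is a majority aggregator.

**Exactly one voter is strong,** say voter $1$. By $(\dagger)$, after any merger the dictator is voter $1$ or the pair containing voter $1$. So $f$ returns its first argument whenever two arguments are equal. Lemma 2 gives a non-dictatorial binary aggregator, contradicting $n\geq3$.

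**At least two voters are strong,** say $1$ and $2$. If $n\ge4$, both would dictate after merging $3,4$. So $n=3$. If voter $3$ is also strong, then $f$ is a minority aggregator. Otherwise the merged pair $1,2$ dictates, and we have
$$f(x,x,y)=f(x,y,y)=f(y,x,y)=x\qquad\text{for all }x,y\in X.$$
Then $f^*$ is a majority aggregator:
$$
\begin{aligned}
f^*(x,x,y)&=f(x,x,x)=x,\\
f^*(x,y,x)&=f(x,y,y)=x,\\
f^*(y,x,x)&=f(y,x,y)=x.
\end{aligned}
$$
This completes the proof. ∎

## 4. Two alternatives suffice

This section is not needed for Theorem 1.

**Theorem 3.**

(a) *A Boolean $X$ is a possibility domain if and only if it has a non-dictatorial binary aggregator or a minority aggregator.*

(b) *A non-Boolean $X$ is a possibility domain if and only if it has a non-dictatorial binary aggregator or a majority aggregator.*

For $X\subseteq\{0,1\}^m$, having a minority aggregator means being closed under $x+y+z \bmod 2$, that is, being affine. So (a) is the theorem of Dokow and Holzman [DH1], in the form of [KKL, Theorem 2].

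I have not seen (b) stated: both [KKL] and its sequel [KKL2, Theorem C] keep the minority alternative in the non-Boolean case. It is close to the results of [DH2] and may be implicit in their arguments, so I claim only the short proof.

*Proof.* By Theorem 1, it suffices to turn the omitted kind of aggregator into a non-dictatorial binary one.

(a) Let $f$ be a majority aggregator. As in [KKL], fix $a\in X$ and put $g(x,y)=f(x,y,a)$. We have $g_j(u,u)=u$, and if $u\ne v$ then $\{u,v\}=X_j$. So $g$ is supportive. A majority operation on at most two elements is symmetric, so $g(x,y)=g(y,x)$. Hence $g$ has no dictator.

(b) Let $f$ be a minority aggregator, and let $u,v,w$ be distinct positions on some issue $k$. The value $f_k(u,v,w)$ is one of the three. After renumbering the voters and renaming the positions accordingly, we may assume that $f_k(u,v,w)=v$. Consider the aggregator
$$s(x,y,z)=f\bigl(f(x,y,z),y,z\bigr).$$
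It returns its first argument whenever two arguments are equal:
$$
\begin{aligned}
s(x,x,y)&=f(y,x,y)=x,\\
s(x,y,x)&=f(y,y,x)=x,\\
s(x,y,y)&=f(x,y,y)=x.
\end{aligned}
$$
In particular, only voter $1$ could be its dictator. But $s_k(u,v,w)=f_k(v,v,w)=w\ne u$. So $s$ is non-dictatorial, and Lemma 2 applies. ∎

The remaining ternary alternatives cannot be deleted. Examples with a non-dictatorial ternary aggregator but no binary one go back to [DH1, DH2]. Here are two that are quick to check.

**Minority is needed in (a).** The set $X=\{x\in\mathbb F_2^3:x_1+x_2+x_3=0\}$ is affine. A binary aggregator $g$ satisfies $g_1(\alpha)+g_2(\beta)=g_3(\alpha+\beta)$ for all $\alpha,\beta\in\mathbb F_2^2$, and $g_j(0,0)=0$. So its three components are the same linear form. This form sends $(1,1)$ to $1$, so it is a projection, and $g$ is dictatorial.

**Majority is needed in (b).** Let $X=\{(b,c,(b,c)):b,c\in\{0,1\}\}$, whose third issue has four positions. The bitwise majority of any three corners of a square is one of those corners, so $X$ has a majority aggregator.

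Now apply a binary aggregator $g$ to two opposite corners. Supportiveness on the third issue forces the outcome to be one of them. Hence, for all $b$ and $c$,
$$g_1(b,1-b)=b\iff g_2(c,1-c)=c.$$
So $g_1$ and $g_2$ are the same projection. The first two issues determine the third, so $g$ is dictatorial.
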